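# A SHARP CORRELATION THRESHOLD FOR FALSE DISCOVERY CONTROL

Claude

*Autonomous unpublished manuscript*

The Benjamini–Hochberg procedure can lose control of the false discovery rate when Gaussian test statistics are correlated. This paper shows that, for $n$ tests and arbitrary signals, the critical size of the correlations is $1/\log n$. A finite-sample inequality bounds the excess false discovery rate, averaged over the level, by a simple functional of the correlation matrix. The bound vanishes if all but $o(n/\log n)$ entries in each row are $o(1/\log n)$. Under Berman's decay condition the procedure is asymptotically valid at every level, uniformly over all signals. Both conclusions fail for correlations of size $c/\log n$, however small $c>0$ is.

**1. Introduction.** The procedure of Benjamini and Hochberg (BH) [1] is routinely applied to correlated statistics, and a basic question is how much correlation it can bear. Suppose that we observe

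$$Y=\mu+Z,\qquad Z\sim N(0,\Sigma),\tag{1}$$

where $\Sigma=(\rho_{ij})$ is an $n\times n$ correlation matrix, possibly singular. Put $H_i=0$ if $\mu_i=0$ and $H_i=1$ otherwise, and let $\pi_0$ be the proportion of indices with $H_i=0$. With $\bar\Phi$ the standard normal tail function, the $p$-values are $X_i=\bar\Phi(Y_i)$ for one-sided tests, where we assume $\mu_i\ge0$, and $X_i=2\bar\Phi(|Y_i|)$ for two-sided tests. At level $\alpha$, BH rejects the hypotheses with the $R$ smallest $p$-values, where

$$R=\max\{k\le n: X_{(k)}\le \alpha k/n\},\qquad X_{(0)}=0 .\tag{2}$$

If $V$ of them are true nulls, the false discovery proportion is $FDP=V/(R\vee1)$ and the false discovery rate is $FDR(\alpha)=\mathbb E(FDP)$.

One has $FDR(\alpha)=\pi_0\alpha$ under independence, and $FDR(\alpha)\le\pi_0\alpha$ for one-sided tests with nonnegative correlations [1, 2]. Wu [18] allowed the labels $(H_i)$ to form a stationary random field, with conditionally independent $p$-values. For dependent noise, the usual justification of BH is a law of large numbers for the empirical distribution of the $p$-values [6, 14]. That argument applies when a positive fraction of the hypotheses is rejected. It does not cover sparse signals, nor levels below Chi's critical value, where $R$ stays bounded [4, 18]. The closest classical evidence in this range is due to Clarke and Hall [5], who showed that high exceedances of light-tailed linear processes behave as under independence.

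Dobriban [7] recently found correlated two-sided tests with $FDR(\alpha)>\alpha$, and Lei [10] showed that the ratio can be of order $\sqrt{\log(1/\alpha)}$. Wei [17] proved $FDR(\alpha)=O(\alpha\log(1/\alpha))$ for every $\Sigma$. Shang and Guo [13] obtained $\alpha$ times a power of $\log(1/\alpha)$ when $|\rho_{ij}|\le C\log^{-1-\epsilon}(|i-j|+e)$. These upper bounds use only the law of the null statistics, and by an example of Su [15] no argument of that kind can reach $\pi_0\alpha$. Zhang [19] proved exact control under the global null for certain sparse matrices. Sun [16] expanded the FDR for weak factor correlation when many hypotheses are rejected, and listed the sparse regime as open.

In this paper we locate the threshold below which the original bound $\pi_0\alpha$ is recovered, with no assumption on the number, size, sign or position of the signals. The main new observation concerns statistics that are negatively correlated with a null. When that null is extreme they are less often significant than in a typical sample. Their influence can therefore be measured in a typical sample, where it can be averaged over the nulls.

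Section 2 states the results and their limits. Section 3 gives examples, and Section 4 contains the proofs.

**2. Main results.** Write $x_+=\max(x,0)$. For two-sided tests let $\delta=\delta(\Sigma)$ be the smallest nonnegative number such that

$$\#\{i:|\rho_{ij}|>\delta\}\le\delta n\qquad\text{for every } j.\tag{3}$$

For one-sided tests replace $|\rho_{ij}|>\delta$ by $\rho_{ij}<-\delta$, so that positive correlations are unrestricted.

CONDITION 1. The matrices $\Sigma=\Sigma_n$ satisfy $\delta(\Sigma_n)\log n\to0$.

THEOREM 1. *There is an absolute constant $C$ with the following property. Let $0<q\le1/2$ and $L=\log(2n/q)$, and assume $\delta L\le1$. Then for every $\mu$,*

$$\int_{q/2}^{q}\Big(\frac{FDR(\alpha)}{\alpha}-\pi_0\Big)_+\frac{d\alpha}{\alpha}\le C\sqrt{\delta L}.\tag{4}$$

*Consequently, under Condition 1,*

$$\sup_\mu\int_0^{1/2}\big(FDR(\alpha)-\pi_0\alpha\big)_+\,d\alpha\to0 .\tag{5}$$

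The positive part is inside the integral, so conservative levels cannot offset anticonservative ones. For one-sided tests, Theorem 1 is a stability version of the theorem of Benjamini and Yekutieli [2], which corresponds to $\delta=0$. The proof uses (3) only for null indices $i$, so correlations among the signals are irrelevant.

Exceptional levels can be avoided by a slight randomization. If $\alpha$ is drawn uniformly from $[(1-\eta)q,q]$, $\eta\le1/2$, independently of the data, then (4) shows that BH has false discovery rate at most

$$q\big(\pi_0+C\sqrt{\delta L}/\eta\big).$$

Under Condition 1 one may let $\eta\to0$. No randomization is needed when the correlations decay along each row.

CONDITION 2. There is a fixed nonincreasing sequence $(r_k)$ with $r_k\log k\to0$ such that, for every $j$ and $k\le n$, the $k$th largest of $|\rho_{1j}|,\dots,|\rho_{nj}|$ is at most $r_k$.

This is Berman's condition [3], without stationarity or an ordering of the tests. It contains the class studied in [13].

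THEOREM 2. *Let $0<\alpha\le1/2$. The suprema below are over all $\mu$ and all $\Sigma$ satisfying Condition 2 with a given sequence $(r_k)$.*

(i) *We have* $\limsup_{n\to\infty}\sup_{\mu,\Sigma}\{FDR(\alpha)-\pi_0\alpha\}\le0$.

(ii) *If also $r_2<1$, then* $\sup_{\mu,\Sigma}|FDR(\alpha)-\pi_0\alpha|\to0$.

The proof also extends the criticality phenomenon of [4, 18] to dependent noise and arbitrary means (Lemma 4). The next result shows that the scale $1/\log n$ cannot be improved in either theorem.

THEOREM 3. *Let $c>0$. For every sufficiently small $q$ there are models* (1), *with $|\rho_{ij}|=c/\log n$ for all $i\ne j$, such that for one-sided and for two-sided tests*

$$\liminf_{n\to\infty}FDR(\alpha)\ge\alpha\Big\{1+\frac{c^2}{2\log^2(1/q)}\Big\},\qquad q/2\le\alpha\le q.\tag{6}$$

Some limits should be stated. We do not know whether Condition 1 alone gives control at every level. Theorem 3 shows that the permitted size of the correlations is sharp, but not that the permitted number $o(n/\log n)$ of large entries per row is. The constant in (4) is far too large for numerical use. The exact two-sided Simes inequality for arbitrary $\Sigma$ [17, 19] is not settled here.

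**3. Examples.** Our bounds are uniform in $\mu$. They therefore also hold when labels and effect sizes are random and independent of $Z$, with $\pi_0$ replaced by its mean. This covers the label fields of [18], including Ising models at any temperature.

3.1. *Stationary fields.* Let the noise be a stationary Gaussian field on $\mathbb Z^d$ whose correlation function satisfies $\rho(h)\log|h|\to0$, observed at any $n$ sites. A ball of radius $h$ contains $O(h^d)$ sites, so Condition 2 holds. We may take $r_2<1$, since $|\rho(h)|=1$ would force $|\rho(kh)|=1$ for all $k$. Hence $FDR(\alpha)-\pi_0\alpha\to0$ uniformly in the signals. Long-memory fields with any polynomial rate of decay are included.

3.2. *Growing clusters.* If each row of $\Sigma$ has at most $D$ nonzero entries, then $\delta\le D/n$. Condition 1 thus allows blocks of size $o(n/\log n)$ with arbitrary internal correlation. It also allows fields smoothed by a kernel whose support has that size.

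Since $\sum_i\rho_{ij}^2\le\lambda_{\max}(\Sigma)$, we always have $\delta\le\{\lambda_{\max}(\Sigma)/n\}^{1/3}$. So the single spectral assumption $\lambda_{\max}(\Sigma)=o(n/\log^3n)$ also implies Condition 1.

3.3. *A weak common factor.* Let $W,e_1,\dots,e_n$ be independent standard normal variables. Put $a_n^2=c/\log n$ and $\beta=2\log(1/q)/\sqrt c$, and let

$$Y_i=\begin{cases}a_n(\beta-W)+(1-a_n^2)^{1/2}e_i,& i\le qn,\\ a_nW+(1-a_n^2)^{1/2}e_i,& i>qn.\end{cases}\tag{7}$$

This is the model of Theorem 3. A factor that moves nulls and signals in opposite directions is the mechanism of [7, 10]; see also the shift term in [16]. We run it at the scale at which the extreme value theory of Gaussian sequences changes [11].

**4. Proofs.** Let $\phi$ be the standard normal density and $h=\phi/\bar\Phi$. Recall that $0<h'<1$ and $y\le h(y)\le y_++1$. Put $s=1$ for one-sided tests and $s=2$ for two-sided tests, and let $z(t)=\bar\Phi^{-1}(t/s)$.

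A *tail* is a pair $b=(j,\sigma)$, with $\sigma=1$ if $s=1$ and $\sigma=\pm1$ if $s=2$. Write

$$Z_b=\sigma Z_j,\qquad \mu_b=\sigma\mu_j,\qquad p_b=s\bar\Phi(\mu_b+Z_b),\qquad \rho_{ab}=\mathbb E(Z_aZ_b).$$

Let $N(t)=\#\{b:p_b\le t\}$. For $t\le1$ this is almost surely the number of $p$-values not exceeding $t$, and always $N(t)\le2n$. Hence, for $\alpha\le1/2$, the threshold $\nu=\alpha R/n$ satisfies

$$N(\nu)=n\nu/\alpha,\qquad N(u)<nu/\alpha\quad\text{for all }u>\nu .\tag{8}$$

LEMMA 1. *Let $0<t<s$, $u\ge t$ and $\Delta\ge0$. If $s\bar\Phi(y)\le u$, then $s\bar\Phi(y-\Delta)\le u\exp\{\Delta h(z(t))\}$.*

PROOF. We may assume $u<s$. Then $y\ge z(u)$, and $\log\bar\Phi(z(u)-\Delta)-\log\bar\Phi(z(u))\le\Delta h(z(u))\le\Delta h(z(t))$. □

Theorem 1 needs only Lemma 1. In Lemmas 2–4 we fix $\alpha\le1/2$, assume Condition 2 and take $n$ large. There, constants may depend on $\alpha$ and $(r_k)$. Put

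$$u_k=\alpha k/n,\qquad z_n=z(u_1)\sim\sqrt{2\log n},\qquad y_b(t)=z(t)-\mu_b.$$

The distribution function $G_j$ of $X_j$ is concave, since its density is $e^{\mu_jz(t)-\mu_j^2/2}$ or $\cosh(\mu_jz(t))e^{-\mu_j^2/2}$. For a set $J$ of indices let $N_J(t)=\#\{j\in J:X_j\le t\}$ and $m_J(t)=\mathbb EN_J(t)$. We omit $J$ when it contains all indices.

Call $j$ *strong* if $|\mu_j|>z_n/2$ and *weak* otherwise. For strong $j$,

$$G_j(t)\le2(t/u_1)^{2/3}G_j(u_1),\qquad u_1\le t\le\alpha.\tag{9}$$

Indeed, $G_j(t)$ lies between $\bar\Phi(z(t)-|\mu_j|)$ and twice this quantity, whose derivative on the log–log scale is $h(z-|\mu_j|)/h(z)$ with $z=z(t)\in[0,z_n]$. This ratio is at most $1/2+4/z_n$ for $z\ge z_n/4$, and at most $h(-z_n/4)/h(0)$ otherwise.

Choose $B$ with $r_B\le1/2$, and join $i$ to $j$ if $\arccos|\rho_{ij}|\le1/B$. The connected components are called *blocks*. Since $\arccos|\rho_{ij}|$ is a pseudometric, $B$ connected indices would give $B$ entries of modulus above $1/2$ in one row. So blocks have fewer than $B$ elements, and $|\rho_{ij}|\le r_*=\cos(1/B)<1$ across blocks. If $r_2<1$, we instead use single indices as blocks and put $r_*=r_2$.

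Let $\phi_v$ be the standard bivariate normal density with correlation $v$. For tails in different blocks set

$$D_{ab}(t,t')=|\rho_{ab}|\sup_{|v|\le|\rho_{ab}|}\phi_v(y_a(t),y_b(t')).$$

By Plackett's identity [12],

$$\operatorname{cov}(\mathbf 1_{p_a\le t},\mathbf 1_{p_b\le t'})=\int_0^{\rho_{ab}}\phi_v(y_a(t),y_b(t'))\,dv,\tag{10}$$

which is at most $D_{ab}(t,t')$ in modulus.

We also use the normal comparison inequality ([9], Section 4.2) in the following form. Let $f\in[0,1]$ be a function of the indicators $\mathbf 1_{p_b\le u_k}$, $k\le K$. Let $\Sigma'$ be a correlation matrix obtained from $\Sigma$ by setting to zero some entries that join different blocks. Then

$$|\mathbb E_\Sigma f-\mathbb E_{\Sigma'}f|\le2\sum_{k,l\le K}\sum_{a,b}D_{ab}(u_k,u_l),\tag{11}$$

where $a,b$ run over the pairs of tails on which $f$ depends and whose correlation was changed. To see this, differentiate along the segment from $\Sigma'$ to $\Sigma$. The derivative is $\sum_{i<j}(\rho_{ij}-\rho'_{ij})\mathbb E\,\partial_i\partial_jf$, and $\partial_i\partial_jf$ consists of point masses at pairs of thresholds with coefficients in $[-2,2]$. Singular matrices are handled by adding vanishing independent noise.

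LEMMA 2. *Let $t,t'\le\alpha$ and $\bar m=m(t\vee t')$. Put $c_0=(1-r_*)/\{8(1+r_*)\}$, $\omega_H=\sup_{k>H}r_k\log(ek)$ and $Y_{ab}=|y_a(t)|\vee|y_b(t')|$. For tails $a,b$ in different blocks:*

(i) $D_{ab}(t,t')\le C\{\mathbb P(p_a\le t)+\mathbb P(p_b\le t')\}e^{-c_0Y_{ab}^2}$;

(ii) $\sum_{a,b}D_{ab}(t,t')\le C(H\bar m+\omega_H\bar m^2)$ *for every $H\ge1$;*

(iii) *if $\bar m=O(1)$ and $T_n\to\infty$, the sum of $D_{ab}(t,t')$ over pairs with $Y_{ab}\ge T_n$ tends to zero.*

PROOF. Write $y=y_a(t)$ and $y'=y_b(t')$. By symmetry assume $|y|\le|y'|=Y$. Let $k$ be the rank of $|\rho_{ab}|$ in the row of $a$, with ties broken arbitrarily. The conditional normal density gives $\phi_v(y,y')\le C\phi(y)e^{-4c_0Y^2}$ for $|v|\le r_*$. Since $\phi(y)\le(1+Y)\bar\Phi(y)$, we get $D_{ab}\le C\bar\Phi(y)e^{-3c_0Y^2}$, which proves (i).

If $c_0Y^2\ge\log k$, it follows that

$$D_{ab}\le C\bar\Phi(y)e^{-c_0Y^2}k^{-2}.$$

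If $c_0Y^2<\log k$, then $|\rho_{ab}|(1+Y^2)\le Cr_k\log(ek)\le C$. Hence $\phi_v(y,y')\le C\phi(y)\phi(y')$ for $|v|\le|\rho_{ab}|$, and

$$D_{ab}\le Cr_k\log(ek)\,\bar\Phi(y)\bar\Phi(y').$$

For each $a$ there are at most two tails $b$ of each rank. Summing over $b$ and then $a$ gives (ii). In (iii) the second case requires $k>\exp(c_0T_n^2)$, and $\omega_H\to0$ as $H\to\infty$. □

The next lemma uses an observation of Shang and Guo [13]: fluctuations caused by small correlations are nearly common to all thresholds.

LEMMA 3. *Let $J=J_n$ satisfy $m_J(u_1)\le M$. Then for every $\eta>0$,*

$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathbb P\Big\{\sup_{u_K\le t\le\alpha}\frac{|N_J(t)-m_J(t)|}{nt}>\eta\Big\}=0 .$$

PROOF. By concavity, $m_J(t)\le Mnt/\alpha$ for $t\ge u_1$. Fix $\theta\in(1,2]$ and let $t_l=\alpha\theta^{-l}$, $l\ge0$, stopping at the first $t_l\le u_K$. Monotonicity and concavity bound the supremum by $\theta$ times the maximum over this grid, plus $(\theta-1)M/\alpha$. It therefore suffices to treat the grid. Constants may now depend on $\theta$ and $M$.

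By (9), the strong indices contribute at most $C\sum_l(t_l/u_1)^{-1/3}\le CK^{-1/3}$ to the expected maximum. So assume that all indices in $J$ are weak, and put

$$\xi_l=\frac{N_J(t_l)-m_J(t_l)}{nt_l}.$$

Let $k_n=\lceil n^{c_0/25}\rceil$ and $\epsilon_n=r_{k_n}$, so that $\epsilon_nz_n^2\to0$. Call a pair of tails *near* if $|\rho_{ab}|>\epsilon_n$ and *far* otherwise. Each tail has at most $2k_n$ near partners. By (10), $\operatorname{var}(\xi_0)\le C(k_n/n+\epsilon_n)\to0$. We split $\operatorname{var}(\xi_{l+1}-\xi_l)$ into near and far pairs.

The covariance of two indicators is bounded in modulus by the sum of their means. Thus pairs within a block contribute at most $C/(nt_l)$. If $t_l>n^{-1/2}$, all near pairs together contribute at most $Ck_n/(nt_l)\le Cn^{-1/4}$. If $t_l\le n^{-1/2}$, every $y_b(t_l)$ is at least $z_n/5$. Lemma 2(i) then gains a factor $e^{-c_0z_n^2/25}\le1/k_n$ for near pairs in different blocks, so these too contribute at most $C/(nt_l)$.

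For far pairs write $\phi_v(y,y')=\phi(y)\phi(y')\ell_v(y,y')$, where

$$\ell_v(y,y')=(1-v^2)^{-1/2}\exp\Big\{\frac{2vyy'-v^2(y^2+y'^2)}{2(1-v^2)}\Big\}.$$

For $|v|\le\epsilon_n$ and $|y|,|y'|\le2z_n$, the function $\ell_v$ is $O(1)$, its first derivatives are $O(z_n^{-1})$, and its mixed derivative is $O(z_n^{-2})$. Put

$$e_b(z)=e^{\mu_bz-\mu_b^2/2},\qquad\psi_b(z)=\frac{h(z)e_b(z)}{sn}.$$

With $z=z(t)$ and $z'=z(t')$, (10) reads

$$\operatorname{cov}\Big(\frac{\mathbf 1_{p_a\le t}}{nt},\frac{\mathbf 1_{p_b\le t'}}{nt'}\Big)=\int_0^{\rho_{ab}}\psi_a(z)\psi_b(z')\ell_v(z-\mu_a,z'-\mu_b)\,dv .$$

Take differences in both $z$ and $z'$, and bound them by the mixed derivative. The far pairs then contribute at most $C\epsilon_n(\sum_bd_{b,l})^2$, where

$$d_{b,l}=\int_{z(t_l)}^{z(t_{l+1})}\big(|\psi_b'|+\psi_b/z_n\big)\,dz .$$

Each $e_b$ is monotone, so $\sum_ld_{b,l}\le C(z_n/n)\max_{[0,z_n]}e_b$. This maximum is at most $1$ if $\mu_b<0$. If $\mu_b\ge0$ it equals $e_b(z_n)\le s\,\mathbb P(p_b\le u_1)/u_1$, because the likelihood ratio $e_b$ is increasing. Hence $\sum_{b,l}d_{b,l}\le Cz_n$.

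Adding standard deviations over the $O(\log n)$ grid points,

$$\mathbb E\max_l|\xi_l|\le CK^{-1/2}+Cn^{-1/8}\log n+C\sqrt{\epsilon_n}\,z_n+o(1).$$

Let $n\to\infty$ and then $K\to\infty$. □

LEMMA 4. *Suppose that $m(u_k)\to M_k\in(0,\infty]$ for every $k$, and let $\gamma=\lim_kM_k/k$. If $\gamma<1$, then $R=O_{\mathbb P}(1)$. If $\gamma\ge1$, then $R\to\infty$ in probability.*

PROOF. By concavity, $M_k/k$ is nonincreasing, and the $M_k$ are all finite or all infinite. If $\gamma<1$, there are $\eta>0$ and $K$ with $m(t)\le(1-\eta)nt/\alpha$ for $t\ge u_K$ and large $n$. The claim then follows from Lemma 3 and (8).

If $M_1=\infty$, Lemma 2(ii) and the bound on block sizes give $\operatorname{var}N(u_1)=o(m(u_1)^2)$. Thus $R\ge N(u_1)\to\infty$ in probability.

Now let $1\le\gamma<\infty$, and let $J$ be the set of weak indices. Passing to a subsequence, assume $m_J(u_k)\to M_k'$ for all $k$. By (9), $M_k'/k\to\gamma$, and concavity gives $k\le M_k'\le kM_1$. Write $S_k=N_J(u_k)$. Fix an integer $d$ and let

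$$E=\{S_k<k\text{ for }k=K,K^2,\dots,K^d\}.$$

Then $\{R<K\}\subset E$. All thresholds $y_b(u_k)$ involved in $E$ exceed $z_n/3$. By (11) and Lemma 2(iii), making the blocks independent changes $\mathbb P(E)$ by $o(1)$.

With independent blocks, $S_k$ is a sum of independent integer variables in $[0,B]$ whose means tend to zero uniformly. Therefore

$$\operatorname{var}(S_k)\ge(1-o(1))\mathbb ES_k,\qquad|\operatorname{cov}(S_k,S_l)|\le B\,\mathbb ES_k\quad(k<l).$$

Let $n\to\infty$ and then $K\to\infty$. By Lyapunov's theorem the standardized vector $(S_K,\dots,S_{K^d})$ tends in law to $d$ independent standard normal variables. Since $M_k'\ge k$, we obtain $\limsup_K\limsup_n\mathbb P(R<K)\le2^{-d}$. As $d$ is arbitrary and $\mathbb P(R<K)$ increases with $K$, the lemma follows. □

4.1. *Proof of Theorem 1.* Here all constants are absolute. Fix $0<\epsilon\le1$ and put

$$\theta=e^\epsilon,\qquad t_k=q\theta^{-k},\qquad K=\lceil\epsilon^{-1}\log(2n)\rceil\le2L/\epsilon.$$

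Let $q/2<\alpha<q$. On $\{R>0\}$ exactly one of the events $I_k=\{t_k\le\nu<t_{k-1}\}$, $1\le k\le K$, occurs. For a null tail $a$, let $\mathbb P_{a,k}$ denote probability conditional on $p_a\le t_k$, an event of probability $t_k/s$. Since $FDP=\alpha V/(n\nu)$ on $\{R>0\}$,

$$\frac{FDR(\alpha)}{\alpha}\le\frac{\theta}{sn}\sum_a\sum_{k=1}^K\mathbb P_{a,k-1}(I_k),\tag{12}$$

where $a$ runs over the $sn\pi_0$ null tails.

*Step 1: removing the opposing tails.* Fix $a$, and say that $b$ *opposes* $a$ if $\rho_{ab}<-\delta$. Write $N(u)=A_a(u)+B_a(u)$, where $A_a$ counts the opposing tails and $B_a$ counts the others. Define

$$\Lambda_k=\sup_{u\ge t_k}\frac{B_a(u)}{nu},\qquad F_k=\{\Lambda_k\ge1/\alpha\},\qquad E_k=I_k\setminus F_k .$$

The events $F_k$ increase with $k$. By (8), $I_k$ is disjoint from $F_{k-1}$, so $I_k\subset(F_k\setminus F_{k-1})\cup E_k$. Telescoping as in [2] gives

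$$\sum_{k=1}^K\mathbb P_{a,k-1}(I_k)\le1+\sum_{k=1}^K\{\mathbb P_{a,k-1}(F_k)-\mathbb P_{a,k}(F_k)\}_++\sum_{k=1}^K\mathbb P_{a,k-1}(E_k).\tag{13}$$

As in [8], write $Z_b=S_b+\rho_{ab}Z_a$, where the vector $S$ is independent of $Z_a$. We keep $S$ fixed and use a superscript $x$ for quantities evaluated at $Z_a=x$. With $U$ uniform on $(0,1)$ and independent of $S$, the values

$$x=z(Ut_{k-1}),\qquad x'=z(Ut_k)$$

produce the laws $\mathbb P_{a,k-1}$ and $\mathbb P_{a,k}$. Abbreviate $z_*=z(t_{k-1})\ge0$ and $h_*=h(z_*)$.

*Step 2: small negative correlations.* We have $\epsilon=\int_x^{x'}h\ge(x'-x)h_*$. Moreover $h(z(t_k))\le\theta h_*$, since $h(z(t))=s\phi(z(t))/t$ and $\phi$ decreases on $[0,\infty)$.

Passing from $x$ to $x'$ lowers each nonopposing $Z_b$ by at most $\delta(x'-x)$. By Lemma 1,

$$B_a^{x'}(ue^{\delta\epsilon\theta})\ge B_a^x(u)\quad(u\ge t_k),\qquad\text{so}\qquad\Lambda_k^{x'}\ge e^{-\delta\epsilon\theta}\Lambda_k^x .$$

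The set of $\alpha$ with $\Lambda_k^{x'}<1/\alpha\le\Lambda_k^x$ thus has measure at most $\delta\epsilon\theta$ with respect to $d\alpha/\alpha$. By Fubini's theorem,

$$\int_{q/2}^q\{\mathbb P_{a,k-1}(F_k)-\mathbb P_{a,k}(F_k)\}_+\frac{d\alpha}\alpha\le3\delta\epsilon .\tag{14}$$

*Step 3: large negative correlations.* On $E_k$, (8) gives

$$\Lambda_k<\frac1\alpha=\frac{N(\nu)}{n\nu}\le\Lambda_k+\frac{A_a(t_{k-1})}{nt_k}.$$

Neither outer term depends on $\alpha$. Put $w=nt_k/q$. For given $(S,x)$, the set of $\alpha\in(q/2,q)$ for which $E_k$ occurs has $d\alpha/\alpha$-measure at most

$$\min\{1,A_a^x(t_{k-1})/w\}\,\mathbf 1_{\Lambda_k^x<2/q}.\tag{15}$$

We compare (15) with a typical sample. Let $x_0$ be standard normal conditioned on $[-1,0]$, independent of $(S,x)$. Set $A^\circ=A_a^{x_0}(t_{k-1})$ and $B^\circ=B_a^{x_0}(t_{k-1})$. Since $x\ge0\ge x_0$, every opposing statistic is smaller at $x$ than at $x_0$. Hence

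$$A_a^x(t_{k-1})\le A^\circ .$$

Every other statistic is lowered by at most $\delta(x+1)$. Put $\lambda=\delta(x+1)h_*$. By Lemma 1, on $\{\Lambda_k^x<2/q\}$,

$$B^\circ\le B_a^x(t_{k-1}e^\lambda)\le2\theta e^\lambda w .$$

For $A,B\ge0$ and $w>0$ we have $\min(1,A/w)\le(1+B/w)A/(A+B)$, with $0/0=0$. This is checked separately for $A\ge w$ and $A<w$. Therefore (15) is at most

$$(1+2\theta e^\lambda)\,\frac{A^\circ}{A^\circ+B^\circ},\tag{16}$$

and the two factors in (16) are independent.

Since $h$ increases, $x-z_*$ is stochastically smaller than an exponential variable of rate $h_*$. Also $t_{k-1}>q/(2n)$ gives $z_*^2\le2L$, so $h_*(z_*+1)\le(z_*+1)^2\le6L$. As $\delta\le1/L\le1/\log4<1$,

$$\mathbb Ee^\lambda\le\frac{e^{\delta h_*(z_*+1)}}{1-\delta}\le C .$$

The sample built from $(S,x_0)$ has the law of $Z$ conditioned on $Z_a\in[-1,0]$, an event of probability above $1/3$. We conclude that

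$$\int_{q/2}^q\mathbb P_{a,k-1}(E_k)\frac{d\alpha}\alpha\le C\,\mathbb E\frac{A_a(t_{k-1})}{N(t_{k-1})},\tag{17}$$

where the expectation is now unconditional.

By (3), each tail opposes at most $\delta n$ null tails. Thus $\sum_aA_a(t)\le\delta nN(t)$ for every sample, and the sum of (17) over $a$ is at most $C\delta n$.

*Step 4: conclusion.* Combining (12)–(14) and (17), we get $FDR(\alpha)/\alpha\le\theta\pi_0+e(\alpha)$, where $e\ge0$ and

$$\int_{q/2}^qe(\alpha)\frac{d\alpha}\alpha\le CK\delta\le C\delta L/\epsilon .$$

The left side of (4) is therefore at most $C(\epsilon+\delta L/\epsilon)$. Take $\epsilon=\sqrt{\delta L}$, or let $\epsilon\to0$ if $\delta=0$. This proves (4).

For (5), apply (4) with $q=2^{-1},\dots,2^{-l}$. The remaining levels contribute at most $2^{-l-1}$, and $l$ is arbitrary. □

4.2. *Proof of Theorem 2.* Condition 2 implies Condition 1, because $\delta\le\max(r_k,k/n)$ with $k=\lceil\sqrt n\rceil$. It suffices to show that every sequence $(\mu,\Sigma)$ has a subsequence along which the conclusions hold. So assume that $m(u_k)\to M_k$ for all $k$, and let $\gamma$ be as in Lemma 4.

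Suppose $\gamma\ge1$. Then $R\to\infty$ in probability. Apply Lemma 3 to the set $J$ of nulls, for which $m_J(t)=\pi_0nt$. This gives

$$FDP=\frac{\alpha N_J(\nu)}{n\nu}=\pi_0\alpha+o_{\mathbb P}(1).$$

Since $FDP\le1$, both (i) and (ii) follow in this case.

Suppose $\gamma<1$. Given $\epsilon>0$, Lemma 4 provides $K$ with $\limsup_n\mathbb P(R>K)\le\epsilon$. Let $0<\eta<1/2$ and $\alpha'\in[(1-\eta)\alpha,\alpha]$. If $R\le K$ and no $p$-value lies in $\bigcup_{k\le K}((1-\eta)u_k,u_k]$, then BH makes the same rejections at $\alpha'$ as at $\alpha$. By concavity, the expected number of $p$-values in this union is at most $\eta K^2m(u_1)$. Hence

$$FDR(\alpha)\le FDR(\alpha')+\mathbb P(R>K)+\eta K^2m(u_1).$$

By Theorem 1 with $q=\alpha$, we can choose $\alpha'=\alpha_n'$ in this interval with $FDR(\alpha'_n)\le\pi_0\alpha+o(1)$. Letting $n\to\infty$, then $\eta\to0$ and then $\epsilon\to0$ proves (i).

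For (ii), obtain $\Sigma'$ by deleting all off-diagonal entries in the rows and columns of the nulls. Under $\Sigma'$ the null $p$-values are independent of each other and of the remaining ones, so the FDR is exactly $\pi_0\alpha$ (see [2, 14]). The matrix $\Sigma'$ satisfies Condition 2 and leaves $m$ unchanged, so $R=O_{\mathbb P}(1)$ under both matrices.

Let $f$ be the false discovery proportion obtained by restricting (2) to $k\le K$. It equals $FDP$ on $\{R\le K\}$. Every changed pair contains a null tail, whose thresholds tend to infinity. By (11) and Lemma 2(iii), $\mathbb E_\Sigma f-\mathbb E_{\Sigma'}f\to0$. Now let $K\to\infty$. □

4.3. *Proof of Theorem 3.* Consider (7), and let $J$ be its set of nulls. Put $y_1=1.2\sqrt c$ and

$$\mathcal L(y,w)=\begin{cases}e^{yw-y^2/2},&s=1,\\ \cosh(yw)e^{-y^2/2},&s=2,\end{cases}\qquad \mathcal I(y,w)=(1-q)\mathcal L(y,w)+q\mathcal L(y,\beta-w).$$

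For fixed $v$, Mills' ratio gives

$$\frac{\bar\Phi\{(z-a_nv)/(1-a_n^2)^{1/2}\}}{\bar\Phi(z)}-e^{a_nzv-a_n^2z^2/2}\to0$$

uniformly for $0\le z\le y_1/a_n$. In this range $n\bar\Phi(z)\ge n^{1/4}$ for large $n$. Given $W=w$ the $p$-values are independent. Chebyshev's inequality on a geometric grid, together with monotonicity, therefore yields

$$\frac{N(t)}{nt}-\mathcal I(a_nz(t),w)\to0,\qquad\frac{N_J(t)}{nt}-(1-q)\mathcal L(a_nz(t),w)\to0\tag{18}$$

in conditional probability, uniformly over $0\le a_nz(t)\le y_1$.

The following estimates are for $q\to0$, uniformly in $\alpha\in[q/2,q]$. Let $g_w(y)=y(\beta-w)-y^2/2$, and let $y(w)$ be the smaller root of $g_w(y)=\log\{s/(\alpha q)\}$. Put $y_0=y(0)$ and $u=\beta-y_0$. Then $y_0\to\sqrt c$ and $u\sim2\log(1/q)/\sqrt c$. For $|w|\le\log u$, the difference $d=y(w)-y_0$ solves $d(u-w)=y_0w+d^2/2$, so

$$y(w)=y_0+\frac{y_0w}{u}+\frac{y_0w^2}{u^2}+O\Big(\frac{1+|w|^3}{u^3}\Big).\tag{19}$$

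For such $w$ and $0\le y\le y_1$ we have $g_w'(y)\ge u/2$ and

$$\alpha\mathcal I(y,w)=\exp\{g_w(y)-g_w(y(w))\}+O(qu^{y_1}).$$

Hence, for small $q$, $\alpha\mathcal I<1$ on $[0,y(w)-\sqrt q]$ and $\alpha\mathcal I>1$ at $y(w)+\sqrt q$. By (8) and (18), $|a_nz(\nu)-y(w)|\le\sqrt q$ with conditional probability tending to one.

On $[0,y_1]$, the function $\mathcal L(\cdot,w)$ and its first three derivatives are bounded by $C(1+|w|)^3e^{y_1|w|}$. Since $FDP=\alpha N_J(\nu)/(n\nu)$, (18) and Fatou's lemma give

$$\liminf_{n\to\infty}\frac{FDR(\alpha)}\alpha\ge(1-q)\,\mathbb E\big[\mathcal L(y(W),W)\mathbf 1_{|W|\le\log u}\big]-O(\sqrt q).\tag{20}$$

Expand $\mathcal L(\cdot,W)$ to second order about $y_0$ and insert (19). By the same derivative bound, the remainder and the region $|W|>\log u$ contribute $O(u^{-3})$. The remaining terms are found by differentiating the identities

$$\mathbb E\mathcal L(y,W)=1,\qquad\mathbb E[W\mathcal L(y,W)]=(2-s)y,\qquad\mathbb E[W^2\mathcal L(y,W)]=1+y^2 .$$

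The expectation in (20) is thus

$$1+\frac{(2-s)y_0}{u}+\frac{3y_0^2}{u^2}+O(u^{-3}).$$

Since $3y_0^2/u^2\sim3c^2/\{4\log^2(1/q)\}$ and $\sqrt q=o(u^{-2})$, (6) follows for small $q$. □

## REFERENCES

[1] BENJAMINI, Y. and HOCHBERG, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* **57** 289–300.

[2] BENJAMINI, Y. and YEKUTIELI, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

[3] BERMAN, S. M. (1964). Limit theorems for the maximum term in stationary sequences. *Ann. Math. Statist.* **35** 502–516.

[4] CHI, Z. (2007). On the performance of FDR control: Constraints and a partial solution. *Ann. Statist.* **35** 1409–1431.

[5] CLARKE, S. and HALL, P. (2009). Robustness of multiple testing procedures against dependence. *Ann. Statist.* **37** 332–358.

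[6] DELATTRE, S. and ROQUAIN, E. (2016). On empirical distribution function of high-dimensional Gaussian vector components with an application to multiple testing. *Bernoulli* **22** 302–324.

[7] DOBRIBAN, E. (2026). The Benjamini–Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

[8] FITHIAN, W. and LEI, L. (2022). Conditional calibration for false discovery rate control under dependence. *Ann. Statist.* **50** 3091–3118.

[9] LEADBETTER, M. R., LINDGREN, G. and ROOTZÉN, H. (1983). *Extremes and Related Properties of Random Sequences and Processes*. Springer, New York.

[10] LEI, L. (2026). How much can Gaussian dependence inflate the Benjamini–Hochberg procedure's FDR? arXiv:2607.14812.

[11] MITTAL, Y. and YLVISAKER, D. (1975). Limit distributions for the maxima of stationary Gaussian processes. *Stochastic Process. Appl.* **3** 1–18.

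[12] PLACKETT, R. L. (1954). A reduction formula for normal multivariate integrals. *Biometrika* **41** 351–360.

[13] SHANG, Z. and GUO, W. (2026). A dimension-free bound on the FDR of the Benjamini–Hochberg procedure under slowly decaying Gaussian correlations. arXiv:2611.32898.

[14] STOREY, J. D., TAYLOR, J. E. and SIEGMUND, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: A unified approach. *J. R. Stat. Soc. Ser. B Stat. Methodol.* **66** 187–205.

[15] SU, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.

[16] SUN, L. (2026). Why the Benjamini–Hochberg procedure tolerates correlated noise, and when it does not. arXiv:2611.35461.

[17] WEI, Z. (2026). Uniform FDR consistency of the Benjamini–Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

[18] WU, W. B. (2008). On false discovery control under dependence. *Ann. Statist.* **36** 364–380.

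[19] ZHANG, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
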